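\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\title[Necessity of the reverse H\"older condition]{Necessity of the reverse H\"older condition for electric and magnetic Schr\"odinger Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Shen, $\nabla^2(-\Delta+\lambda V)^{-1}$ is bounded on $L^p(\RR^d)$, uniformly in $\lambda>0$, when $V$ satisfies a reverse H\"older inequality of order $p$. We prove the converse for $d\ge3$ and $p>d/2$, assuming only that $0\le V\in L^p_{loc}$. The converse is false for $1<p\le d/2$. More generally, we characterize the pairs $(A,V)$ for which the $L^p$ Calder\'on--Zygmund estimate for $(ih\nabla+A)^2+V$ holds uniformly in $h$. The condition is a reverse H\"older inequality in which the magnetic field is averaged without absolute values. For a single magnetic operator of reverse H\"older type, we replace the usual pointwise hypothesis on the gradient of the field by a necessary and sufficient condition.
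\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a non-negative function on $\RR^d$ and let
\[
L=-\Delta+V.
\]
The regularity that a solution of $Lu=f$ inherits from $f$ is governed by the second order Riesz transforms $\nabla^2L^{-1}$, $VL^{-1}$ and $V^{1/2}\nabla L^{-1}$. We express their boundedness on $L^p$ through a priori estimates, the basic one being
\begin{equation}\label{eq:basic}
\|\nabla^2u\|_p\le M\|Lu\|_p,\qquad u\in C_c^\infty(\RR^d).
\end{equation}

Estimates of this kind were first obtained under differential inequalities for $V$ (see \cite{EG}, \cite{Da}, \cite{Ok}) and for polynomial potentials (see \cite{Gu}, \cite{Zh}). Shen \cite{Sh1} proved \eqref{eq:basic}, for $d\ge3$ and $p\ge d/2$, whenever $V$ belongs to the reverse H\"older class $RH_p$, that is,
\begin{equation}\label{eq:RH}
\Big(\fint_QV^p\Big)^{1/p}\le C\fint_QV\qquad\text{for every ball }Q.
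\end{equation}
Auscher and Ben Ali \cite{AB} extended this to all $d$ and all $p>1$.

Since Shen's work, \eqref{eq:RH} has been the standing hypothesis of the subject. First order Riesz transforms do not need it when $1<p\le2$ (see \cite{AB}, \cite{Dz} and, for magnetic operators, \cite{Ou}), but it underlies most results of second order and most results on regularity spaces. Bongioanni, Harboure and Quijano \cite{BHQ} start from $V\in RH_{d/2}$ and look for minimal further conditions that make the Riesz transforms bounded on $BMO$ type smoothness spaces. They also ask how far those conditions are necessary, and answer this for $V^aL^{-a}$ with $a$ small.

Our purpose is to answer the same question for the standing hypothesis itself. A single estimate \eqref{eq:basic} does not imply \eqref{eq:RH}: the potential $\chi_{\{|x|>1\}}$ is bounded and makes $L$ invertible on $L^p$, but it vanishes on a ball. Shen's theorem, however, gives more than a single estimate. Its constant depends on $V$ only through the constant in \eqref{eq:RH}, so the same $M$ works for every multiple $\lambda V$. We prove that, for $d\ge3$ and $p>d/2$,
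\[
\text{\emph{\eqref{eq:basic} holds uniformly for }}-\Delta+\lambda V,\ \lambda>0,\quad\text{\emph{if and only if}}\quad V\in RH_p.
\]
No doubling or $A_\infty$ property is assumed beforehand. As far as we know, no converse of this kind was available.

The result extends to magnetic operators $-(\nabla-iA)^2+V$, where the sufficient condition is also new. Let $\BB=\operatorname{curl}A$. For polynomial data, maximal estimates go back to \cite{HN} and \cite{Gu}. Shen \cite{Sh2} obtained $L^p$ estimates assuming
\begin{equation}\label{eq:shenmag}
|\BB|+V\in RH_{d/2},\qquad V\le C\rho^{-2},\qquad|\nabla\BB|\le C\rho^{-3},
\end{equation}
where $\rho$ is the critical radius of $|\BB|+V$. The extensions by Ben Ali \cite{BA1}, \cite{BA2} also require a pointwise bound for $\nabla\BB$. Rough fields with a sign condition were treated by Poggi \cite{Po}, for uncertainty principles and decay estimates.

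We show that smoothness of the field plays no role. When $V=0$, the estimate holds uniformly for $\lambda A$, $\lambda>0$, if and only if
\begin{equation}\label{eq:flux}
\Big(\fint_Q|\BB|^p\Big)^{1/p}\le\frac{C}{|Q|}\sup_{Q'\subset Q}\Big|\int_{Q'}\BB\,\Big|\qquad\text{for every ball }Q,
\end{equation}
the supremum being taken over balls. Polynomial fields satisfy \eqref{eq:flux}, because norms on a finite dimensional space are equivalent. So does any field with $|\BB|\in RH_p$ that has a component bounded below by $c|\BB|$. Such a field may be unbounded and discontinuous.

The idea behind the necessity is the following. Suppose that $V$ is much smaller on a ball than on its double. For a suitable $\lambda$, the potential $\lambda V$ is negligible at some points and enormous at nearly all the others, so it acts as an obstacle. Estimate \eqref{eq:basic} forbids the solution to have a corner at the obstacle, which therefore exerts no force on it. A Rellich--Pohozaev identity turns the absence of force into equality in the diamagnetic inequality, and this excludes the obstacle.

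The identity and the truncations that we use are classical. Taking limits of rescaled fields is in the spirit of \cite{HN}. For the sufficiency we follow the scheme of \cite{Sh1}, \cite{Sh2} and \cite{MP}, which combines a Fefferman--Phong inequality with local estimates on critical balls.

Section~\ref{sec:pre} fixes the notation and states the theorems. Section~\ref{sec:sol} contains local estimates for solutions. Necessity is proved in Section~\ref{sec:nec} and sufficiency in Section~\ref{sec:suf}. In Section~\ref{sec:dig} we show that the threshold $d/2$ is sharp and draw some consequences.

\section{Preliminaries and statement of the main results}\label{sec:pre}

Throughout, $d\ge2$, $p>d/2$ and $\gamma\ge1$ are fixed, and constants may depend on them. Balls are denoted by $Q=Q(x,r)$, and $Q_r=Q(0,r)$. Since $p>d/2$, on a ball we have the compact embeddings
\begin{equation}\label{eq:emb}
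W^{1,p}\subset L^{2p},\qquad W^{2,p}\subset L^\infty,\qquad H^1\subset L^{2p'}.
\end{equation}

A \emph{pair} $(A,V)$ consists of $A\in W^{1,p}_{loc}(\RR^d;\RR^d)$ and $0\le V\in L^p_{loc}(\RR^d)$. We write
\begin{gather*}
D_j=\partial_j-iA_j,\qquad D^2u=(D_jD_ku)_{j,k},\qquad L=-\sum_jD_j^2+V,\\
B_{jk}=\partial_jA_k-\partial_kA_j,\qquad\BB=(B_{jk}),\qquad w=|\BB|+V.
\end{gather*}
By \eqref{eq:emb}, $D^2u$ and $Lu$ are in $L^p_{loc}$ when $u\in W^{2,p}_{loc}$. We shall often use
\begin{equation}\label{eq:comm}
[D_j,D_k]=-iB_{jk},\qquad\big|\nabla|u|\big|\le|Du|,\qquad\big|\nabla|Du|\big|\le|D^2u|.
\end{equation}
We say that the pair satisfies $CZ(M)$ if
\[
\|D^2u\|_p\le M\|Lu\|_p,\qquad u\in C_c^\infty(\RR^d).
\]
By density this extends to compactly supported $u\in W^{2,p}$. Since $Vu=Lu+\sum D_j^2u$, it also gives, by \eqref{eq:comm},
\begin{equation}\label{eq:wu}
\|wu\|_p\le C(1+M)\|Lu\|_p.
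\end{equation}

The multiples of a pair are $(A,V)_\lambda=(\lambda A,\lambda^\gamma V)$, $\lambda>0$. The choice $\gamma=2$ corresponds to the semiclassical operator $(ih\nabla+A)^2+V$ with $h=1/\lambda$. For a ball $Q$ of radius $r$ we set
\begin{align*}
N(Q)&=r^2\Big(\fint_Q|\BB|^p\Big)^{1/p}+\Big[r^2\Big(\fint_QV^p\Big)^{1/p}\Big]^{1/\gamma},\\
\Phi(Q)&=\frac{r^2}{|Q|}\sup_{Q'\subset Q}\Big|\int_{Q'}\BB\,\Big|+\Big[r^2\fint_QV\Big]^{1/\gamma}.
\end{align*}
Both quantities are multiplied by $\lambda$ when we pass to $(A,V)_\lambda$. They are preserved, as is $CZ(M)$, by the changes of gauge $A\mapsto A-\nabla\phi$ with $\phi\in W^{2,p}_{loc}$. The same is true of the rescaling
\[
(A,V)\mapsto\big(rA(x+r\,\cdot),\,r^2V(x+r\,\cdot)\big),
\]
which carries $Q(x,r)$ to $Q_1$.

The homotopy operator $T$ of Iwaniec and Lutoborski \cite[Section 4]{IL} is linear and bounded from $L^s(Q_1)$ to $W^{1,s}(Q_1)$ for $1<s<\infty$, and $A-T\BB$ is a gradient on $Q_1$. Hence a change of gauge gives $A=T\BB$ on $Q_1$. We call this the \emph{normal gauge}, and we put
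\[
\Psi=\|T\BB\|_{L^2(Q_1)}+\|V\|_{L^1(Q_1)}^{1/\gamma}.
\]
This quantity is also multiplied by $\lambda$ when we pass to $(A,V)_\lambda$.

\begin{lem}\label{lem:comp}
Let $(A_n,V_n)$ be pairs in normal gauge with $N_n(Q_1)$ bounded. Along a subsequence, on $Q_1$, we have $A_n\to A$ weakly in $W^{1,p}$ and strongly in $L^{2p}$, and $V_n\to V$ weakly in $L^p$. Moreover $\Phi_n(Q_1)$ and $\Psi_n$ converge to the corresponding quantities for $(A,V)$.

Consequently, given $C_1,\eps>0$ there is $c>0$ such that $N(Q_1)\le C_1$ and $\Psi\ge\eps$ imply $\Phi(Q_1)\ge c$.
\end{lem}

\begin{proof}
The convergence of $A_n$, $V_n$ and $\Psi_n$ follows from weak compactness and \eqref{eq:emb}. The functions $\chi_{Q'}$, $Q'\subset Q_1$, form a relatively compact subset of $L^{p'}$. Thus $\int_{Q'}\BB_n\to\int_{Q'}\BB$ uniformly in $Q'$, and $\Phi_n(Q_1)\to\Phi(Q_1)$.

If $\Phi(Q_1)=0$, then $V=0$ and, by Lebesgue's differentiation theorem, $\BB=0$ on $Q_1$. Then $\Psi=0$, and the last assertion follows by contradiction.
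\end{proof}

By a \emph{critical radius function} we mean a measurable $\rho:\RR^d\to(0,\infty)$ such that for each $\eps>0$
\begin{equation}\label{eq:rho}
\rho(y)\le\eps|x-y|+C_\eps\rho(x),\qquad x,y\in\RR^d.
\end{equation}
Using \eqref{eq:rho} twice, we see that $\rho(x)\simeq\rho(y)$ when $|x-y|\le K\rho(x)$, with constants depending on $K$. Therefore, for $K,t>0$, the ball $Q(x,K\rho(x))$ is covered by boundedly many balls $Q(y,t\rho(y))$ centred in it. Also, by Fubini's theorem,
\begin{equation}\label{eq:avg}
\int_{\RR^d}\rho(x)^{-d}\int_{Q(x,K\rho(x))}g(y)\,dy\,dx\simeq\int_{\RR^d}g,\qquad g\ge0.
\end{equation}

\begin{lem}\label{lem:rho}
Let $\Theta(x,r)$ be positive and continuous. Assume that, for some $\delta>0$ and every $\eps>0$,
\begin{equation}\label{eq:theta}
\begin{aligned}
\Theta(x,r)&\le C(r/R)^\delta\,\Theta(x,R)&&\text{if }r\le R,\\
\Theta(x,r)&\le C_\eps\Theta(y,r)&&\text{if }\eps|x-y|\le r.
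\end{aligned}
\end{equation}
Then $\rho(x)=\sup\{r:\Theta(x,r)\le1\}$ is a critical radius function, and $\Theta(x,\rho(x))=1$.
\end{lem}

\begin{proof}
The first inequality gives $0<\rho<\infty$, and $\Theta(x,\rho(x))=1$ by continuity. To prove \eqref{eq:rho} we may assume that $r=\rho(y)$ exceeds both $\eps|x-y|$ and $\rho(x)$. Then
\[
1\le C(\rho(x)/r)^\delta\,\Theta(x,r)\le CC_\eps(\rho(x)/r)^\delta.\qedhere
\]
\end{proof}

If $0\not\equiv w\in RH_s$ with $s>d/2$, then $w$ is doubling, and $\Theta(x,r)=r^{2-d}\int_{Q(x,r)}w$ satisfies \eqref{eq:theta} with $\delta=2-d/s$. The resulting $\rho$ is Shen's critical radius of $w$. For $d\ge3$, Gehring's lemma shows that every $w\in RH_{d/2}$ is in such a class.

We can now state the main results. The first two require
\begin{equation}\label{eq:range}
d\ge3\ \text{ and }\ p>d/2,\qquad\text{or}\qquad d=2\ \text{ and }\ p>4/3.
\end{equation}

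\begin{thm}\label{thm:el}
Assume \eqref{eq:range} and let $0\le V\in L^p_{loc}(\RR^d)$. There is $M$ such that
\[
\|\nabla^2u\|_p\le M\|-\Delta u+\lambda Vu\|_p\qquad\text{for all }\lambda>0,\ u\in C_c^\infty(\RR^d),
\]
if and only if $V\in RH_p$.
\end{thm}

This is the case $A=0$ of the next theorem.

\begin{thm}\label{thm:mag}
Assume \eqref{eq:range}. For any pair $(A,V)$ the following are equivalent.
\begin{enumerate}[(i)]
\item There is $M$ such that $(A,V)_\lambda$ satisfies $CZ(M)$ for every $\lambda>0$.
\item There is $C_0$ such that $N(Q)\le C_0\Phi(Q)$ for every ball $Q$.
\end{enumerate}
Each of $M$ and $C_0$ can be bounded in terms of the other. When these conditions hold and $1<q\le p$, the estimate
\begin{equation}\label{eq:full}
\|D^2u\|_q+\|w^{1/2}Du\|_q+\|wu\|_q\le C\|Lu\|_q,\qquad u\in C_c^\infty(\RR^d),
\end{equation}
holds for all the pairs $(A,V)_\lambda$ with the same constant.
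\end{thm}

For a single operator we have the following criterion, in which we take $\gamma=1$.

\begin{thm}\label{thm:one}
Let $d\ge2$ and $p>d/2$. Let $(A,V)$ be a pair with $0\not\equiv w\in RH_s$ for some $s>d/2$, and let $\rho$ be the critical radius of $w$. The pair satisfies $CZ(M)$ for some $M$ if and only if there are $C_1,c_1,K>0$ such that, for all $x$,
\begin{equation}\label{eq:crit}
N\big(Q(x,\rho(x))\big)\le C_1\qquad\text{and}\qquad\Phi\big(Q(x,K\rho(x))\big)\ge c_1.
\end{equation}
In that case \eqref{eq:full} holds for $1<q\le p$.
\end{thm}

Hypotheses \eqref{eq:shenmag} imply \eqref{eq:crit} for every $p$. Indeed, they give $w\le C\rho^{-2}$, which yields the first inequality. Moreover, either $V$ carries half of the mass of $w$ on $Q(x,\rho(x))$, or $|\BB|\ge c\rho^{-2}$ at some point of that ball. In the latter case $\BB$ is almost constant on a ball of radius $c'\rho(x)$ around that point. Both cases yield the second inequality. Thus Theorem~\ref{thm:one} contains the $L^p$ estimates of \cite{Sh2}.

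The sufficiency in all three theorems comes from one statement.

\begin{prop}\label{prop:suf}
Suppose that a pair satisfies \eqref{eq:crit} for some critical radius function $\rho$. Then \eqref{eq:full} holds for $1<q\le p$, with a constant depending only on $q$ and on the constants in \eqref{eq:rho} and \eqref{eq:crit}.
\end{prop}

\section{Estimates for solutions}\label{sec:sol}

The point of the next lemma is that its constant depends on the pair only through $M$.

\begin{lem}\label{lem:loc}
Suppose that $(A,V)$ satisfies $CZ(M)$. Let $u\in H^1(Q_{2R})$ be a weak solution of $Lu=g$ in $Q_{2R}$, with $|u|+|g|\le\Lambda$. Then $u\in W^{2,p}_{loc}(Q_{2R})$ and
\[
\|D^2u\|_{L^p(Q_R)}+\|wu\|_{L^p(Q_R)}+\|Du\|_{L^{2p}(Q_R)}\le C(M,R)\Lambda.
\]
In particular, the norm of $|u|$ in $C^{1-d/(2p)}(Q_R)$ is at most $C(M,R)\Lambda$.
\end{lem}

\begin{proof}
Take $\Lambda=1$. The equation reads
\[
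\Delta u=2iA\cdot\nabla u+(i\dv A+|A|^2+V)u-g.
\]
If $\nabla u\in L^s_{loc}$ with $2\le s<2p$, then $\Delta u\in L^t_{loc}$, where $1/t=1/s+1/(2p)<1$. Hence $\nabla u\in L^{s_1}_{loc}$ for every finite $s_1$ with $1/s_1>1/s-(1/d-1/(2p))$. Since $1/d>1/(2p)$, finitely many steps give $\nabla u\in L^{2p}_{loc}$, and then $u\in W^{2,p}_{loc}$.

For compactly supported $v\in W^{2,p}$, integration by parts and \eqref{eq:comm} give
\[
\int|Dv|^{2p}\le C\|v\|_\infty\int|Dv|^{2p-2}|D^2v|.
\]
By H\"older's inequality,
\begin{equation}\label{eq:GN}
\|Dv\|_{2p}^2\le C\|v\|_\infty\|D^2v\|_p.
\end{equation}

Let $\eta\in C_c^\infty(Q_{3R/2})$, with $0\le\eta\le1$ and $\eta=1$ on $Q_R$. Fix an integer $k\ge p+1$, and set $v=\eta^ku$ and $Y=\|\eta^kDu\|_{2p}$. Then
\[
Lv=\eta^kg-2k\eta^{k-1}\nabla\eta\cdot Du-u\,\Delta\eta^k.
\]
By \eqref{eq:GN} and $CZ(M)$,
\[
Y^2\le C(1+\|Lv\|_p)\le C(1+\|\eta^{k-1}Du\|_p).
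\]
Caccioppoli's inequality gives $\|Du\|_{L^2(Q_{3R/2})}\le C$. So the last norm is bounded if $p\le2$. If $p>2$, H\"older's inequality bounds it by $CY^\theta$ with $\theta=(p-2)/(p-1)$, since $k\theta\le k-1$.

In both cases $Y\le C$ and $\|Lv\|_p\le C$. The remaining bounds follow from $CZ(M)$ and \eqref{eq:wu}. The last assertion follows from \eqref{eq:comm} and Morrey's inequality, because $2p>d$.
\end{proof}

We shall twice use the truncation $u_t=u\min\{1,t/|u|\}$, $t>0$. Almost everywhere on $\{|u|\le t\}$ we have $Du_t=Du$. On $\{|u|>t\}$ a direct computation gives
\begin{equation}\label{eq:trunc}
|Du_t|\le|Du|,\qquad\re\big(Du\cdot\overline{Du_t}\big)=\frac t{|u|}\Big(|Du|^2-\big|\nabla|u|\big|^2\Big)\ge0.
\end{equation}

\begin{lem}\label{lem:int}
For each $M$ there are $\eps_0,C_2>0$ such that $CZ(M)$ and $\Psi\le\eps_0$ imply $\|w\|_{L^p(Q_{1/2})}\le C_2$.
\end{lem}

\begin{proof}
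Use the normal gauge, and let $u$ be the minimizer of $\int_{Q_1}(|Du|^2+V|u|^2)$ over $1+H_0^1(Q_1)$. Then $Lu=0$ in $Q_1$. Also $|u|\le1$, because the truncation $u_1$ does not have larger energy and the minimizer is unique.

Comparison with the constant $1$ bounds the energy by $\Psi^2+\Psi^\gamma$. By Poincar\'e's inequality,
\[
\big\|1-|u|\big\|_{L^2(Q_1)}^2\le C(\Psi^2+\Psi^\gamma).
\]
If $\eps_0$ is small, the H\"older bound of Lemma~\ref{lem:loc} forces $|u|\ge1/2$ on $Q_{1/2}$. The bound for $wu$ in the same lemma finishes the proof.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

\subsection{A single operator}

\begin{proof}[Proof of Theorem~\ref{thm:one}, necessity]
Let $\Theta(x,r)=r^{2-d}\int_{Q(x,r)}w$ and $\delta=2-d/s$. Rescale $Q(x,t\rho(x))$ to $Q_1$, with $t<1$. The boundedness of $T$, the condition $RH_s$ and \eqref{eq:theta} give
\[
\Psi\le C\|w\|_{L^s(Q_1)}\le C\,\Theta(x,t\rho(x))\le Ct^\delta.
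\]
For a fixed small $t$, Lemma~\ref{lem:int} shows that $N(Q(x,t\rho(x)/2))\le C$ for all $x$. By covering, $N(Q(x,K\rho(x)))\le C_K$ for every $K$.

Now rescale $Q(x,K\rho(x))$ to $Q_1$, with $K\ge2$. Then
\[
\|w\|_{L^p(Q_{1/2})}\ge c\,\Theta(x,K\rho(x)/2)\ge c'K^\delta.
\]
Fix $K$ so that this exceeds $C_2$. Then $\Psi>\eps_0$ by Lemma~\ref{lem:int}, and Lemma~\ref{lem:comp} gives the second inequality in \eqref{eq:crit}.
\end{proof}

\subsection{Families of operators}

Lemma~\ref{lem:int} controls $w$ only on a smaller ball, so it does not give doubling. The next proposition reaches the boundary of the ball, and it is the main step of the paper.

\begin{prop}\label{prop:rig}
Assume \eqref{eq:range}. Let $(A_n,V_n)$ be pairs satisfying $CZ(M)$, such that $\Psi_n\to0$ and
\begin{equation}\label{eq:gap}
\big|\{x\in Q_n:\ 1/n<w_n(x)\le n/2\}\big|\le1/n.
\end{equation}
Then $\liminf_n\|w_n\|_{L^p(Q_1)}<\infty$.
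\end{prop}

\begin{proof}
Put the pairs in normal gauge, so that $A_n\to0$ in $L^2(Q_1)$ and $V_n\to0$ in $L^1(Q_1)$. Fix a radial function $0\le f\in C_c^\infty(Q_1)$, $f\not\equiv0$, and let $U_0=(1-\Delta)^{-1}f$. This function is bounded, continuous, strictly positive and square integrable.

Let $u=u^{(n)}$ solve $(L_n+1)u=f$ in the form domain $\{u\in L^2:Du,\,V_n^{1/2}u\in L^2\}$. The diamagnetic inequality (see \cite{LS}) states that
\begin{equation}\label{eq:dia}
|u|\le U_0.
\end{equation}
We shall prove that $|u^{(n)}|\to U_0$ locally uniformly along a subsequence. This suffices, because $\|w_nu^{(n)}\|_{L^p(Q_1)}$ is bounded by Lemma~\ref{lem:loc}. We omit the index $n$ when no confusion can arise.

\smallskip
\emph{Step 1: uniform bounds.} Testing the equation with $u$ gives
\begin{equation}\label{eq:en}
\int\big(|Du|^2+V|u|^2+|u|^2\big)=\re\int fu\le C.
\end{equation}
For $R\ge2$, Caccioppoli's inequality and \eqref{eq:dia} give
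\begin{equation}\label{eq:tail}
\int_{|x|>R}\big(|Du|^2+V|u|^2+|u|^2\big)\le C\int_{|x|>R-1}U_0^2.
\end{equation}
Testing with the truncation $u_t$ and using \eqref{eq:trunc}, we get
\begin{equation}\label{eq:small}
\int_{\{|u|\le t\}}|Du|^2\le t\|f\|_1.
\end{equation}

Let $G=|u|+|Du|$. By Lemma~\ref{lem:loc} and \eqref{eq:comm}, $G$ is bounded in $W^{1,p}(Q_R)$ for each $R$. Condition \eqref{eq:range} implies $p>2d/(d+1)$. Thus Sobolev's inequality provides $s>\max\{p',2\}$ such that
\begin{equation}\label{eq:unif}
\|wu\|_{L^p(Q_R)}+\|G\|_{L^s(Q_R)}\le C_R.
\end{equation}

\smallskip
\emph{Step 2: the force vanishes.} We claim that, for each $R$,
\begin{equation}\label{eq:force}
\int_{Q_R}w|u|\,G\longrightarrow0\qquad(n\to\infty).
\end{equation}
Fix $0<t<1$ and cover $Q_R$ by three sets.

On $Q_R\cap\{|u|\le t\}$, the $L^2$ norm of $G$ is at most $C_Rt^{1/2}$, by \eqref{eq:small}. By \eqref{eq:unif} and H\"older's inequality, its $L^{p'}$ norm there is at most $C_Rt^\theta$ for some $\theta>0$. So this set contributes at most $C_Rt^\theta$.

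The set $Q_R\cap\{w\le1/n\}$ contributes at most $C_R/n$.

The remaining set is $S=Q_R\cap\{|u|>t,\ w>1/n\}$. For $n\ge R$, \eqref{eq:gap} and Chebyshev's inequality for $wu$ give
\[
|S|\le\frac1n+\Big(\frac{C_R}{nt}\Big)^p.
\]
By \eqref{eq:unif}, $S$ contributes at most $C_R|S|^{1/p'-1/s}$.

Letting $n\to\infty$ and then $t\to0$ proves \eqref{eq:force}.

\smallskip
\emph{Step 3: the Pohozaev identity.} Let $X$ be a smooth real vector field with compact support. Multiply the equation by $\overline{X\cdot Du}$, integrate and take real parts. We may integrate by parts because $Du\in W^{1,p}_{loc}\cap L^{p'}_{loc}$. We use
\[
D_jD_ku=D_kD_ju-iB_{jk}u,\qquad2\re(v\overline{D_kv})=\partial_k|v|^2.
\]
Summing over repeated indices, we obtain
\begin{align*}
\re\int f\,X\cdot Du={}&\int\partial_jX_k\re\big(D_ju\overline{D_ku}\big)-\frac12\int\dv X\,\big(|Du|^2+|u|^2\big)\\
&+\re\int\big(iX_kB_{jk}\bar u\,D_ju+Vu\,\overline{X\cdot Du}\big).
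\end{align*}
Choose $X(x)=\zeta(x/R)\,x$, where $R\ge2$, $\zeta\in C_c^\infty(Q_2)$ and $\zeta=1$ on $Q_1$. Then $\nabla X$ is the identity on $Q_R$ and is bounded independently of $R$. Set
\[
P_n=\re\int f\Big(x\cdot Du+\frac{d-2}2\,u\Big)+\int|u|^2.
\]
Eliminating $\int|Du|^2$ by means of \eqref{eq:en}, and using \eqref{eq:tail}, we find
\[
|P_n|\le CR\int_{Q_{2R}}w|u|\,G+C\int_{|x|>R-1}U_0^2.
\]
Letting $n\to\infty$ and then $R\to\infty$, we deduce from \eqref{eq:force} that $P_n\to0$. The same computation with $A=0$ and $V=0$ gives
\begin{equation}\label{eq:P0}
\int f\Big(x\cdot\nabla U_0+\frac{d-2}2\,U_0\Big)+\int U_0^2=0.
\end{equation}

\smallskip
\emph{Step 4: the limit.} By Lemma~\ref{lem:loc}, a subsequence of $|u^{(n)}|$ converges locally uniformly to a continuous function $U$ with $0\le U\le U_0$. By \eqref{eq:dia}, it also converges in $L^2$.

On $Q_1$ we have $A_nu^{(n)}\to0$ in $L^2$ and $V_nu^{(n)}\to0$ in $L^1$. So we may assume that $u^{(n)}\to v$ weakly in $H^1(Q_1)$ and $Du^{(n)}\to\nabla v$ weakly in $L^2(Q_1)$. Passing to the limit in the weak form of the equation gives $(1-\Delta)v=f$ in $Q_1$.

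Put $h=U_0-\re v$ on $Q_1$. Then $h\ge0$ by \eqref{eq:dia}, and $\Delta h=h$. Subtracting the limit of $P_n$ from \eqref{eq:P0}, we get
\[
\int f\,x\cdot\nabla h+\frac{d-2}2\int fh+\int\big(U_0^2-U^2\big)=0.
\]
The spherical means of the subharmonic function $h$ are non-decreasing, and $f$ is radial and non-negative. Hence the first term is non-negative, and so are the other two. It follows that $U=U_0$.
\end{proof}

Having all multiples of the pair at our disposal, we can arrange \eqref{eq:gap} by the pigeonhole principle.

\begin{proof}[Proof of Theorem~\ref{thm:mag}, (i)$\Rightarrow$(ii)]
We first show that every pair with property (i) satisfies
\begin{equation}\label{eq:NPsi}
N(Q_1)\le C(M)\,\Psi.
\end{equation}
Suppose not. Given $n\ge2$, choose an integer $m\ge n|Q_n|$ and a pair with property (i), with constant $M$, for which $N(Q_1)>n^{2m+2}\Psi$. Passing to a multiple, we may assume that $N(Q_1)=n^{2m+1}$. Then $\Psi<1/n$.

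Let $\omega=|\BB|+V^{1/\gamma}$. The sets
\[
\{x\in Q_n:\ n^{2k-1}<\omega(x)\le n^{2k+1}\},\qquad k=1,\dots,m,
\]
are disjoint, so one of them has measure at most $1/n$. For that $k$, let $(A_n,V_n)$ be the multiple with $\lambda=n^{-2k}$. It satisfies $CZ(M)$, $\Psi_n<1/n$ and $N_n(Q_1)\ge n$.

Since $\gamma\ge1$, the inequality $\lambda\omega\le1/n$ implies $w_n\le1/n$, and $\lambda\omega>n$ implies $w_n>n/2$. Thus \eqref{eq:gap} holds. But $\|w_n\|_{L^p(Q_1)}\to\infty$, which contradicts Proposition~\ref{prop:rig}. This proves \eqref{eq:NPsi}.

Now let $Q$ be a ball with $N(Q)>0$. After rescaling and passing to a multiple, $Q=Q_1$ and $N(Q_1)=1$. By \eqref{eq:NPsi} and Lemma~\ref{lem:comp}, $\Phi(Q_1)\ge c(M)$, which is (ii).
\end{proof}

\section{Boundedness of the second order Riesz transforms}\label{sec:suf}

In the next two lemmas we assume the hypotheses of Proposition~\ref{prop:suf}. By covering, $N(Q(x,K'\rho(x)))$ is bounded in $x$ for each $K'$. We begin with a Fefferman--Phong inequality.

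\begin{lem}\label{lem:FP}
For every compactly supported $v\in H^1$,
\[
\int\rho^{-2}|v|^2\le C\int\big(|Dv|^2+V|v|^2\big).
\]
\end{lem}

\begin{proof}
By rescaling $Q(x,K\rho(x))$ and using \eqref{eq:avg}, it is enough to prove
\[
\int_{Q_1}|v|^2\le C\int_{Q_1}\big(|Dv|^2+V|v|^2\big),\qquad v\in H^1(Q_1),
\]
uniformly over pairs with $N(Q_1)\le C'$ and $\Phi(Q_1)\ge c_1$.

Suppose that this fails. Then there are such pairs in normal gauge, converging to $(A,V)$ as in Lemma~\ref{lem:comp}, and functions $v_n$ with $\|v_n\|_{L^2(Q_1)}=1$ whose energies tend to zero.

By \eqref{eq:comm}, $|v_n|$ converges in $H^1$ to a non-zero constant. By \eqref{eq:emb}, $A_nv_n$ is bounded in $L^2$, so $v_n$ is bounded in $H^1$. Along a subsequence, $v_n\to v$ in $L^{2p'}$. Then $|v|$ is a non-zero constant, $\nabla v=iAv$ and $\int V|v|^2=0$.

Thus $V=0$ on $Q_1$. Moreover $v\in W^{2,p}$ and $B_{jk}v=i[D_j,D_k]v=0$, so $\BB=0$ on $Q_1$. This contradicts $\Phi(Q_1)\ge c_1$.
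\end{proof}

\begin{lem}\label{lem:rel}
For $1<q\le p$ and $u\in C_c^\infty$ we have $\|\rho^{-2}u\|_q\le C\|Lu\|_q$.
\end{lem}

\begin{proof}
Let $\eps>0$ be small and set
\[
\sigma(x)=\sup_y\big(\rho(y)-\eps|x-y|\big).
\]
This function is $\eps$-Lipschitz, and $\rho\le\sigma\le C_\eps\rho$ by \eqref{eq:rho}. Hence $\eta=\sigma^{1-q}$ satisfies $|\nabla\eta|\le q\eps\eta/\rho$.

For $\tau>0$ put $m=(|u|^2+\tau)^{1/2}$ and $g=m^{q-2}$. Then $m\nabla m=\re(\bar uDu)$ and $|\nabla m|\le|Du|$. Define
\[
E=\int\eta^2g\big(|Du|^2+V|u|^2\big),\qquad I=\int\rho^{-2}\eta^2g|u|^2.
\]
Lemma~\ref{lem:FP}, applied to $\eta g^{1/2}u$, gives $I\le C(E+\eps^2I)$ with $C$ independent of $\eps$. So $I\le CE$ if $\eps$ is small. On the other hand,
\begin{align*}
\re\int Lu\;\eta^2g\bar u&=E+(q-2)\int\eta^2g|\nabla m|^2+2\int\eta g\,\nabla\eta\cdot\re(\bar uDu)\\
&\ge\min\{1,q-1\}E-2q\eps(EI)^{1/2}.
\end{align*}
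Fixing $\eps$ small enough, we obtain $I\le C\int|Lu|\,\eta^2g|u|$. Let $\tau\to0$ and use $\rho\le\sigma$. This gives
\[
\|\sigma^{-2}u\|_q^q\le C\int|Lu|\,(\sigma^{-2}|u|)^{q-1},
\]
and H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suf}]
Write $Su=|D^2u|+w^{1/2}|Du|+w|u|$. Rescale $Q(x,2\rho(x))$ to $Q_1$ and pass to the normal gauge. Then $b=|\nabla A|+|A|^2+V$ is bounded in $L^p(Q_1)$. With $\mathcal Eu=b^{1/2}|\nabla u|+b|u|$, we have pointwise
\[
|D^2u-\nabla^2u|+|Lu+\Delta u|+w^{1/2}|Du|+w|u|\le C\,\mathcal Eu.
\]
Let $Q$ be $Q_{1/2}$ or $Q_1$. Since $q\le p$ and $p>d/2$, H\"older's inequality and the compact Sobolev embeddings give, for each $\eps>0$,
\[
\|\mathcal Eu\|_{L^q(Q)}\le\eps\|\nabla^2u\|_{L^q(Q)}+C_\eps\|u\|_{L^q(Q)}.
\]
In particular,
\[
\|\nabla^2u\|_{L^q(Q_1)}\le C\big(\|D^2u\|_{L^q(Q_1)}+\|u\|_{L^q(Q_1)}\big).
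\]
The interior estimate for the Laplacian \cite[Theorem 9.11]{GT} now yields
\begin{align*}
\|Su\|_{L^q(Q_{1/2})}&\le C\big(\|\Delta u\|_{L^q(Q_1)}+\|u\|_{L^q(Q_1)}\big)\\
&\le C\|Lu\|_{L^q(Q_1)}+C\eps\|D^2u\|_{L^q(Q_1)}+C_\eps\|u\|_{L^q(Q_1)}.
\end{align*}
The first and last expressions are gauge invariant. Undo the rescaling, take $q$-th powers and integrate in $x$ by means of \eqref{eq:avg}. For $u\in C_c^\infty$ we get
\[
\|Su\|_q\le C\|Lu\|_q+C\eps\|D^2u\|_q+C_\eps\|\rho^{-2}u\|_q.
\]
The middle term is finite and can be absorbed, and Lemma~\ref{lem:rel} bounds the last one.
\end{proof}

This also completes the proof of Theorem~\ref{thm:one}.

\begin{proof}[Proof of Theorem~\ref{thm:mag}, (ii)$\Rightarrow$(i)]
Condition (ii) holds with the same constant for all multiples of the pair. So it is enough to prove \eqref{eq:full} for $\lambda=1$, with a constant depending only on $C_0$ and $q$. If $w\equiv0$, then $A$ is a gradient and \eqref{eq:full} is the classical Calder\'on--Zygmund inequality. Assume $w\not\equiv0$.

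For $1/2\le t<1$, splitting a ball $Q$ into $tQ$ and an annulus gives
\[
\Phi(Q)\le CN(tQ)+C(1-t)^{1/(\gamma p')}N(Q).
\]
Taking $t$ close to $1$, we deduce from (ii) that $N(Q)\le CN(tQ)$. Hence $N(2Q)\le CN(Q)$ for all balls.

Since $N$ increases with the ball, $\Theta(x,r)=N(Q(x,r))$ is positive and satisfies \eqref{eq:theta} with $\delta=(2-d/p)/\gamma$. Let $\rho$ be given by Lemma~\ref{lem:rho}. On $Q(x,\rho(x))$ we have $N=1$ and $\Phi\ge1/C_0$, so Proposition~\ref{prop:suf} applies.
\end{proof}

\section{A digression}\label{sec:dig}

We first show that the restriction $p>d/2$ cannot be relaxed. In the next statement we leave aside our standing assumption on $p$. The computation is of the type used in \cite{Da} and \cite{Ok}.

\begin{prop}
Let $d\ge3$, $1<p\le d/2$ and
\[
V(x)=(1+|x|^2)^{-\frac{d-2}{2(p-1)}}.
\]
Then \eqref{eq:basic} holds uniformly for $-\Delta+\lambda V$, $\lambda>0$, but $V\notin RH_p$.
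\end{prop}

\begin{proof}
Let $W=\lambda V$, so that $W^{p-1}$ is superharmonic. By convexity, $\Delta|u|^p\ge p|u|^{p-2}\re(\bar u\Delta u)$ in the sense of distributions. Hence, for $u\in C_c^\infty$,
\[
\re\int(-\Delta u+Wu)\,W^{p-1}|u|^{p-2}\bar u\ge\|Wu\|_p^p-\frac1p\int|u|^p\Delta W^{p-1}\ge\|Wu\|_p^p.
\]
Thus $\|Wu\|_p\le\|-\Delta u+Wu\|_p$, and \eqref{eq:basic} follows from the classical Calder\'on--Zygmund inequality.

On the other hand $(d-2)p'\ge d$, so $\int_{Q_R}V^p=O(\log R)$ as $R\to\infty$. If $V$ were in $RH_p$, then $V^p$ would be doubling, and this integral would grow at least like a positive power of $R$.
\end{proof}

\begin{rem}
The size of the magnetic field does not decide the question. In $\RR^3$ take $V=0$ and $A=(0,\sin x_1,-\cos x_1)$. Then $|\BB|$ is a non-zero constant, and each $\lambda A$ satisfies \eqref{eq:shenmag}. Since $A$ is bounded, the right hand side of \eqref{eq:flux} is $O(1/r)$ on balls of radius $r$. By Theorem~\ref{thm:mag}, the estimate is not uniform in $\lambda$.
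\end{rem}

\begin{rem}
Let $d\in\{2,3\}$ and $p=\gamma=2$. On $\RR^d\times\RR$ consider
\[
X_j=\partial_j-A_j(x)\partial_t,\qquad\mathcal L=\sum_jX_j^2+V(x)\partial_t^2.
\]
The Fourier transform in $t$ turns $-\mathcal L$ into the operators of the pairs $(\lambda A,\lambda^2V)$, $\lambda\in\RR$. Negative $\lambda$ reduce to positive ones by conjugation. Therefore the maximal estimate
\[
\sum_{j,k}\|X_jX_kU\|_2\le C\|\mathcal LU\|_2,\qquad U\in C_c^\infty(\RR^{d+1}),
\]
holds if and only if condition (ii) of Theorem~\ref{thm:mag} does. One direction is Plancherel's theorem. For the other, test with $u(x)e^{i\lambda t}\zeta(t/R)$ and let $R\to\infty$. In particular, the maximal estimate holds for the Grushin type operator $\Delta_x+V(x)\partial_t^2$ exactly when $V\in RH_2$.
\end{rem}

\begin{rem}
Reverse H\"older conditions are also forced by uniform bounds on the space $BMO_\rho$ considered in \cite{BHQ}, which contains $L^\infty$ and is contained in $BMO$. Let $d\ge3$, and let $V\not\equiv0$ be non-negative and locally bounded. Suppose that the operators $\Delta(-\Delta+\lambda V)^{-1}$ map $L^\infty_c$ to $BMO$ uniformly in $\lambda$. They are always bounded on $L^1$, with norm at most $2$ (see \cite{AB}). By interpolation they are uniformly bounded on each $L^p$, $1<p<\infty$. Theorem~\ref{thm:el} then gives $V\in RH_p$ for every finite $p$.
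\end{rem}

Two cases remain open. For $d=2$ and $1<p\le4/3$, our proof shows that (ii) implies (i) in Theorem~\ref{thm:mag}, but not the converse. For $1<p\le d/2$, we do not know an explicit description of the potentials for which the uniform estimate holds.

\end{document}
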